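\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{The Classification and Enumeration of Five-Brane Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify consistent webs of five-branes ending on seven-branes, also known as generalized toric polygons, up to Hanany--Witten moves. We show that the number $N(g)$ of classes of genus $g\ge2$ is finite, that $N(2)=57$, and that $\log N(g)$ is asymptotic to an explicit multiple of $g^{1/3}$. The proof combines adjunction on Looijenga pairs with a new affine isoperimetric inequality.
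\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a convex lattice polygon whose edges have been cut into lattice segments, of lattice lengths $m_1,\dots,m_n$. This datum is called a generalized toric polygon, or a \emph{web}. It describes five-branes ending on seven-branes in type IIB string theory \cite{BBT}. The \emph{genus} $g$ of the web is defined by
\[
2g-2=2\operatorname{area}(P)-\sum m_i^2 .
\]
Hanany--Witten moves, which we call mutations, turn one web into another of the same genus. A web is \emph{consistent} if no sequence of mutations makes a length negative. A consistent web is expected to define a five-dimensional superconformal field theory of rank $g$, which depends only on its mutation class.

It is an open problem to list the mutation classes of a given genus, see \cite{Brain} and \cite[Section~4.1]{AFR}. If all $m_i$ equal $1$, then $g$ is the number of interior lattice points of $P$, and Scott's inequality \cite{Scott} bounds the area in terms of $g\geq1$. For webs there is no such bound, even within one class.

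Several parts of the picture are known. Genus one is governed by the ten classes of $T$-polygons of Kasprzyk--Nill--Prince \cite{KNP}. Lutz \cite{Lutz} recovered these classes from Friedman's results on Looijenga pairs \cite{Friedman} and a factorization theorem of Hacking--Keating \cite{HK}. In any genus, Alexeev--Arg\"uz--Bousseau \cite{AAB} identify mutation classes of consistent webs with deformation classes of polarized log Calabi--Yau surfaces. In rank two, physical arguments have produced a list of theories \cite{JKKV} and brane configurations for them, some with orientifold planes \cite{HKLY}. For ordinary lattice polygons of area $A$, the logarithm of the number of unimodular classes has order $A^{1/3}$, by work of Arnold \cite{Arnold} and B\'ar\'any--Pach \cite{BP}.

In this paper, we give a normal form for consistent webs of every genus $g\ge2$ (Theorem~\ref{thm:normal}) and use it to count them. Let $M(z)=\prod_{b\ge1}(1-z^b)^{-b}$ be MacMahon's function. For $x>0$ define $\lambda(x)>0$ by $\log M\bigl(e^{-\lambda(x)}\bigr)=x$, and put
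\begin{equation}\label{eq:Phi}
\Phi(\tau)=\sqrt\tau\int_0^1\Bigl(2\lambda\bigl(\tau s(1-s)\bigr)-\log\bigl(1-e^{-\tau s(1-s)}\bigr)\Bigr)ds,
\qquad \kappa=\sup_{\tau>0}\Phi(\tau).
\end{equation}

\begin{Theorem}\label{thm:main}
For $g\ge2$, let $N(g)$ be the number of equivalence classes of consistent webs of genus $g$. Then $N(g)$ is finite, $N(2)=57$, and
\[
\lim_{g\to\infty}\frac{\log N(g)}{g^{1/3}}=3\left(\frac{\kappa^2}{2}\right)^{1/3}.
\]
\end{Theorem}

Equivalence is made precise in Definition~\ref{def:equiv}. Numerically $\kappa$ is about $7.4$, so the limit is about $9$. We do not consider orientifold planes, and we make no claim that inequivalent webs define different field theories.

We now summarize the proof. A consistent web gives a Looijenga pair $(Y,D)$ with a nef class $L$. Let $\mu$ be the largest number for which $L+\mu K_Y$ is pseudoeffective. The classical adjunction process of Castelnuovo and Enriques contracts $Y$ canonically to a weak del Pezzo surface or to a ruled surface. This gives the normal form, finiteness, and the list in genus two.

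The count then depends on the size of $\mu$. If $\mu$ is much larger than $\sqrt g$, there are few classes. If $\mu$ is comparable to $\sqrt g$, we use the method of Vershik, Sinai and B\'ar\'any \cite{Barany,Sinai,Vershik}, which counts polygons by their affine perimeter. The classical affine isoperimetric inequality is too weak here, because the area of $P$ can be much larger than $g$. We prove in Theorem~\ref{thm:iso} that it remains true when the area is replaced by the genus. If $\mu$ is much smaller than $\sqrt g$, the web breaks into blocks which are counted by MacMahon's function. This last range dominates, so that almost all classes contain a very thin polygon (Corollary~\ref{cor:thin}). B\'ar\'any--Tokushige \cite{BT} found a similar preference for oblong shapes among lattice $n$-gons of least area.

\section{Webs and Looijenga pairs}

In this section, we define webs and their mutations and translate them into geometry. We allow real multiplicities and curved boundaries, since these will appear as limits.

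\subsection{Mutations of webs}

Write $v\wedge w$ for the determinant of $v,w\in\RR^2$, and put $e=(1,0)$. If $\nu$ is a finite positive measure on the unit circle and $H$ is a positively homogeneous function on $\RR^2$, we write $\nu(H)=\int H\,d\nu$. A vector $w$ is regarded as the measure $H\mapsto H(w)$. A positively homogeneous map $T$ acts by $(T_*\nu)(H)=\nu(H\circ T)$.

\begin{Definition}
A \emph{real web} consists of a measure $\nu$ and finitely many \emph{legs} $(u_i,m_i)$, with $u_i\in\ZZ^2$ primitive and $m_i\ge0$, such that $\int w\,d\nu+\sum m_iu_i=0$. It is a \emph{web} if $\nu=0$ and all multiplicities $m_i$ are integers.
\end{Definition}

Let $P$ be the convex body whose counterclockwise edge measure is the sum of $\nu$ and the vectors $m_iu_i$. We put
\[
H_P(w)=\max_{p\in P}\,p\wedge w,\qquad V=2\operatorname{area}(P)=\nu(H_P)+\sum m_iH_P(u_i),\qquad q=V-\sum m_i^2 .
\]
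For a web we have $q=2g-2$. Let $\ell_i(w)=\max(0,u_i\wedge w)$. The lattice width of $P$ transverse to $u_i$ is $h_i=\nu(\ell_i)+\sum_jm_j\ell_i(u_j)$.

\begin{Definition}\label{def:equiv}
The \emph{mutation} at the $i$th leg replaces it by $(-u_i,h_i-m_i)$, and applies the map $w\mapsto w+\ell_i(w)u_i$ to $\nu$ and to the other legs. A real web is \emph{consistent} if no sequence of mutations produces a negative multiplicity. Two consistent webs are \emph{equivalent} if they are related by mutations, elements of $\mathrm{GL}_2(\ZZ)$, and the addition or removal of legs of multiplicity zero.
\end{Definition}

For fixed directions $u_i$, every multiplicity obtained by mutations is a continuous linear function of $(\nu,m)$. Consistency is therefore a closed convex condition.

\subsection{The pair of a web}

We work over the complex numbers and refer to \cite{Friedman,GHKmoduli} for the following facts. A Looijenga pair $(Y,D)$ consists of a smooth projective rational surface and a singular nodal anticanonical curve. The blowup of a smooth point of $D$ is an \emph{interior blowup}, and that of a node is a \emph{corner blowup}. A pair is \emph{generic} if it has no $(-2)$-curve disjoint from $D$. In that case every negative curve is a component of $D$ or an \emph{interior $(-1)$-curve}, which meets $D$ once. Very general deformations are generic. Parallel transport between generic pairs preserves the nef cone and the interior $(-1)$-curves. All our pairs are generic.

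A \emph{toric model} is a composition of interior blowups $\pi\colon Y\to\bar Y$ of a toric pair. Every pair has one after corner blowups \cite[Proposition~1.3]{GHK}. We will use the following theorem, see also \cite[Section~4.2]{Lutz}.

\begin{Theorem}[{\cite[Proposition 3.27]{HK}}]\label{thm:HK}
Any two toric models of a Looijenga pair are connected, through toric models of its corner blowups, by toric blowups, toric blowdowns and elementary transformations.
\end{Theorem}

Given a real web, choose a smooth complete fan in $\RR^2$ whose rays include all $\pm u_i$. Let $\bar Y$ be its toric surface. Let $\pi\colon Y\to\bar Y$ blow up one very general point of $\bar D_{u_i}$ for each leg, with exceptional curve $E_i$. Put
\[
L_Y=\sum_\rho H_P(\rho)\,\pi^*\bar D_\rho-\sum m_iE_i,
\]
where $\rho$ runs over the primitive generators of the rays. This class is characterized by $L_Y\cdot E_i=m_i$ and $L_Y\cdot D_\rho=\nu(\chi_\rho)$, where $\chi_\rho$ is the piecewise linear function equal to $1$ at $\rho$ and to $0$ on the other rays. The second description is linear in $(\nu,m)$ and makes sense for negative multiplicities as well.

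The classes $L_Y$ are compatible with pushforward when the fan is refined. So for an interior $(-1)$-curve $E$, the number $L\cdot E$ does not depend on the fan. The polygon of $\sum H_P(\rho)\bar D_\rho$ is circumscribed about $P$, so $L_Y^2$ decreases to $q$ under refinement. For a web, $L=L_Y$ has degree zero on each component of $D$, and $L^2=q$.

\begin{Lemma}\label{lem:dictionary}
Mutations do not change $(Y,D,L)$, up to corner blowups. The multiplicities occurring in iterated mutations are exactly the numbers $L\cdot E$, where $E$ is an interior $(-1)$-curve on a corner blowup of $Y$. If $q>0$, the real web is consistent if and only if all $L_Y$ are nef.
\end{Lemma}

\begin{proof}
The line $\RR u_i$ defines a ruling of $\bar Y$ whose fibres have $L$-degree $h_i$. The elementary transformation at the $i$th point replaces $E_i$ by the other component of its fibre, which has degree $h_i-m_i$. It changes the fan by the map in Definition~\ref{def:equiv}, see \cite[Lemma~3.2]{GHKcluster}. This proves the first claim.

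Every interior $(-1)$-curve is exceptional for some toric model: contract it, and take a toric model of the result. So the second claim follows from Theorem~\ref{thm:HK}.

If $q>0$, then $L_Y$ has positive square and positive degree on the pullback of an ample class on $\bar Y$, so it is big. It is then nef exactly when it is nonnegative on all negative curves. It is always nonnegative on the components of $D$.
\end{proof}

In particular, mutations preserve $q$. The next statement is essentially in \cite{AAB}.

\begin{Proposition}\label{prop:AAB}
Two consistent webs of genus at least $2$ are equivalent if and only if their triples $(Y,D,L)$ are related by deformations, and by corner and interior blowups and blowdowns under which $L$ is a pullback.
\end{Proposition}

\begin{proof}
Adding a leg of multiplicity zero is an interior blowup, so necessity follows from Lemma~\ref{lem:dictionary}. Conversely, a toric model of a triple defines a web up to $\mathrm{GL}_2(\ZZ)$. The class of this web does not depend on the model, by Theorem~\ref{thm:HK}. It is unchanged by deformation, because the exceptional curves deform. It is also unchanged by blowups, which at most add legs of multiplicity zero.
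\end{proof}

\begin{Lemma}\label{lem:finite}
Consider a real web with $q>0$ and a real divisor class $a$ on $Y$. There is $\eta>0$ with the following property. For every $C$, all but finitely many interior $(-1)$-curves $E$ on corner blowups of $Y$ satisfy $(L+ta)\cdot E>C$ for all $|t|\le\eta$.
\end{Lemma}

\begin{proof}
Place the origin inside $P$. For small $\delta>0$ and a fine enough fan, the circumscribed polygon $P'$ satisfies $(1-\delta)P'\subset P$, and
\[
B=(1-\delta)\sum H_P(\rho)\pi^*\bar D_\rho-\sum m_iE_i
\]
is big. On any corner blowup, $L-B$ is effective and supported on $D$ and the $E_i$. Fix an ample class $A$ on $Y$, and choose $\eta$ such that both classes $B-\eta A\pm\eta a$ are effective. With finitely many exceptions, we get $(L+ta)\cdot E\ge\eta A\cdot E$ for $|t|\le\eta$.

It remains to see that only finitely many $E$ have $A\cdot E$ below a given bound. Their images in $\bar Y$ have bounded Newton polygons, so they meet only finitely many boundary divisors. Hence they are all $(-1)$-curves on one corner blowup. There they are finite in number by the Hodge index theorem.
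\end{proof}

\subsection{Two legs of determinant two}\label{sec:kronecker}

One configuration needs special treatment. Consider a real web with exactly two legs, in the directions $u_1=(1,-1)$ and $u_2=(1,1)$. The choice $\nu=-2e$, $m_1=m_2=1$ defines a class $F$. It is the pencil of plane sections of a quadric cone through two points. So it gives a ruling for which $D_{-e}$ is a bisection. We call this surface with its boundary the \emph{Kronecker pair}.

The rays through $-e$, $u_1$, $u_2$ cut the plane into three sectors. We order them counterclockwise starting at $-e$, and assign the ray of $-e$ to the first. Define $\psi$ on them by
\[
\psi(a,b)=(a,b),\qquad \psi(a,b)=(2a+b,-a),\qquad \psi(a,b)=(4b-a,-b).
\]
These linear maps have determinant one. Together they carry the plane, slit along the ray of $-e$, onto the lower half-plane. Put
\[
h=\int\psi(w)\wedge e\,d\nu(w),\qquad Q=\frac12\iint|\psi(w)\wedge\psi(w')|\,d\nu(w)\,d\nu(w').
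\]

\begin{Lemma}\label{lem:kronecker}
We have $q=Q-h^2$ and $h=L\cdot F$. Mutation at $u_2$, followed by a counterclockwise quarter turn, gives a real web of the same form. It changes $\psi_*\nu$ by the shear $(a,b)\mapsto(a-2b,b)$.
\end{Lemma}

\begin{proof}
By continuity we may assume that $\nu$ is a finite sum of vectors. For edges in counterclockwise order we have $V=\sum_{i<j}w_i\wedge w_j$. Pairs of vectors of $\nu$ in the same sector contribute equally to $V$ and to $Q$. So we may replace the vectors in the three sectors by their sums, which we write as $\sum\alpha_ku_k$, $\sum\beta_ku_k$ and $\sum\gamma_ku_k$. Then $m_k=-(\alpha_k+\beta_k+\gamma_k)$, and both $q$ and $Q-h^2$ expand to
\[
-(\alpha_1-\alpha_2)^2-(\beta_1+\beta_2)^2-(\gamma_1-\gamma_2)^2
-2\sum_{k=1}^2(\alpha_k\beta_k+\beta_k\gamma_k+\alpha_k\gamma_k)+4\alpha_2\gamma_1 .
\]
Adding $tF$ to $L$ leaves $h$ unchanged and increases $Q$ by $2th$. This gives $h=L\cdot F$. All maps in the last claim are linear on the sectors between $-e$, $-u_2$, $u_1$ and $u_2$, so it follows by evaluating them on these four vectors.
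\end{proof}

\section{The classification of webs}

In this section, we attach a normal form to each equivalence class. We then construct representatives of controlled size and list the classes of genus two.

\subsection{The normal form}

The following is a standard form of adjunction.

\begin{Lemma}\label{lem:core}
Let $L$ be a nef and big rational class on a smooth projective rational surface $Y$. Let $\mu>0$ be maximal such that $L+\mu K_Y$ is pseudoeffective. There is a unique composition of point blowups $p\colon Y\to Z$, with total exceptional classes $G_j$, such that
\[
L=p^*L_Z-\sum r_jG_j,\qquad 0\le r_j<\mu,
\]
and one of the following holds:
\begin{enumerate}
\item $L_Z+\mu K_Z=0$, so that $Z$ is a weak del Pezzo surface;
\item $L_Z+\mu K_Z=cF$, where $c>0$ and $F$ is the fibre class of a $\PP^1$-fibration.
\end{enumerate}
In the second case $L\cdot F=2\mu$.
\end{Lemma}

\begin{proof}
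An irreducible curve on which $L+\mu K_Y$ is negative has negative square and negative canonical degree. So it is a $(-1)$-curve of $L$-degree less than $\mu$. Contracting it keeps $L$ nef and big and does not change $\mu$. We continue until $L_Z+\mu K_Z$ is nef.

By the rationality and basepoint-free theorems \cite[Theorems~3.5 and~3.3]{KM}, this class is rational and semiample. It is not big. If it is nonzero, it defines a fibration whose fibres have negative canonical degree. Finally, $\sum(\mu-r_j)G_j$ is the negative part in the Zariski decomposition of $L+\mu K_Y$, which proves uniqueness.
\end{proof}

We call $Z$ the \emph{core}, of \emph{del Pezzo} or \emph{ruled} type, and we call the $r_j$ the \emph{weights}. We put $c=0$ in the del Pezzo case. Since $L$ is nef, the weight of an infinitely near point is at most that of the point below it. For a web we have $K_Y\cdot L=0$, so that $q=L\cdot(L+\mu K_Y)$. This gives
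\begin{equation}\label{eq:adj}
\sum r_j=\mu K_Z^2+2c,\qquad q=2\mu c+\sum r_j(\mu-r_j).
\end{equation}

\begin{Definition}
Let $(Z,D_Z)$ be a Looijenga pair with an integral class $L_Z$. Assume, for some $\mu>0$, that either $L_Z=-\mu K_Z$ with $Z$ weak del Pezzo, or $L_Z=cF-\mu K_Z$ with $c>0$ and $F$ the class of a ruling. Let $p\colon Y\to Z$ be a composition of corner and interior blowups with integer weights $0<r_j<\mu$. If $L=p^*L_Z-\sum r_jG_j$ has degree zero on every component of $D$, we call $(Y,D,L)$ a \emph{reduced triple}.
\end{Definition}

\begin{Theorem}\label{thm:normal}
Equivalence classes of consistent webs of genus at least $2$ are in bijection with deformation classes of reduced triples. The numbers $\mu$ and $c$, the positive weights, and the deformation class of the core are invariants of the equivalence class.
\end{Theorem}

\begin{proof}
Given a web, apply Lemma~\ref{lem:core} and undo the blowups of weight zero. The result is a reduced triple. By uniqueness, it is not affected by further blowups of $Y$, and it deforms along with $Y$.

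Conversely, for a reduced triple we have
\[
L=\mu D+cF+\sum(\mu-r_j)G_j .
\]
This is effective, and $L$ is nonnegative on each of its components. So $L$ is nef, and it is big by \eqref{eq:adj}. The given map $p$ is the one in Lemma~\ref{lem:core}. A toric model now yields a consistent web. The two constructions are mutually inverse by Proposition~\ref{prop:AAB}.
\end{proof}

In particular, two equivalent webs come from toric models of a single triple, once legs of multiplicity zero have been added to both.

\subsection{Representatives}

\begin{Definition}
A \emph{side} of height $h$ is a multiset $S$ of vectors $w_i=(a_i,b_i)\in\ZZ^2$ with $b_i\ge1$ and $\sum b_i=h$. We put $Q(S)=\sum_{i<j}|w_i\wedge w_j|$. A \emph{shear} is a map $(a,b)\mapsto(a+kb,b)$ with $k\in\ZZ$. It is \emph{even} if $k$ is even.
\end{Definition}

We identify a leg of positive multiplicity with the vector $m_iu_i$.

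\begin{Proposition}\label{prop:ruled}
A consistent web with $g\ge2$ and ruled core is equivalent to a web of one of the following two kinds, where $h=2\mu$.
\begin{enumerate}
\item \emph{Two-sided:} the legs form $S_1$ and $-S_2$, for two sides $S_1$, $S_2$ of height $h$, together with horizontal legs $(\pm e,m)$, $m\le h/2$.
\item \emph{One-sided:} there are two legs in the directions $u_1$, $u_2$ of Section~$\ref{sec:kronecker}$. The others form $\psi^{-1}(-S_1)$, for a side $S_1$ of height $h$, together with horizontal legs $(-e,m)$, $m\le h/2$.
\end{enumerate}
The class is determined by the horizontal legs and the sides, each side being taken up to shears in the first case and up to even shears in the second. Moreover, the number
\[
x=\sum_kQ(S_k)+\sum_{\mathrm{horizontal}}m(h-m)
\]
satisfies $q\le x\le q+2h^2$.
\end{Proposition}

\begin{proof}
We have $F\cdot D=2$. After corner blowups, $D$ consists either of two disjoint sections and two vertical chains, or of a smooth bisection and one vertical chain. The ends of a chain have multiplicity one in their fibre. In such a fibre, contract everything except one end. Every other singular fibre consists of two interior $(-1)$-curves whose degrees add up to $h$, and we contract one of degree at most $h/2$. We arrive at a Hirzebruch surface $Z_0$.

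In the first case, the boundary of $Z_0$ is toric, and we obtain a two-sided web. In the second case, the boundary is a smooth bisection plus a fibre. Since the pair is generic, $Z_0$ is $\FF_0$ or $\FF_1$. Each of these two pairs is unique up to isomorphism, and an elementary transformation at a node interchanges them. The same reasoning applies to the Kronecker pair. So $Z_0$ agrees with the Kronecker pair up to corner blowups, compatibly with the rulings, and we obtain a one-sided web.

The edges must sum to zero. This determines the relative shear of the two sides in the first case, and the multiplicities of $u_1$, $u_2$ in the second. Even shears in the second case come from Lemma~\ref{lem:kronecker}.

Let $\theta$ be the sum of $m^2$ over the legs in the sides. Each side contributes at most $h^2$ to $\theta$. In the first case, cutting $P$ into a trapezoid and two caps gives $q=x-\theta$. In the second case, Lemma~\ref{lem:kronecker} gives $q=x-\theta-h^2$.
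\end{proof}

\begin{Corollary}\label{cor:size}
There is an absolute constant $C$ such that every class of genus $g\ge2$ contains a web whose polygon has perimeter at most $C(\mu+q/\mu)$. Moreover, $\frac13\le\mu\le6q$. In particular, $N(g)$ is finite.
\end{Corollary}

\begin{proof}
Del Pezzo cores with their boundaries form finitely many deformation classes. Indeed, they arise from $\PP^2$, $\FF_0$ or $\FF_2$ by at most eight blowups. Fix a toric model for each class. It induces a toric model of $Y$. The sum of the horizontal and vertical widths of the resulting polygon is $L\cdot\Theta$, for a fixed class $\Theta$ on a corner blowup of $Z$. Since $-K_Z$ is big, this is at most a constant times $-K_Z\cdot L_Z\le9\mu$.

Now let the core be ruled. Consider a side, with slopes $\sigma_i=a_i/b_i$. Let $s(\sigma)$ be the total height of its vectors of slope at most $\sigma$. If $\sigma_0$ is a median slope for the weights $b_i$, then
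\[
Q(S)=\int s(h-s)\,d\sigma\ge\frac h2\int\min(s,h-s)\,d\sigma=\frac h2\sum|a_i-\sigma_0b_i| .
\]
So after an even shear, the side has total length $O(h+x/h)$. The horizontal legs have total length at most $2x/h$. The closing condition gives the same bound for the whole web, and $x\le q+2h^2$.

For a ruled core, $2\mu$ and $2c$ are positive integers, so $q\ge\mu$ by \eqref{eq:adj}. For a del Pezzo core, $2\mu$ or $3\mu$ is an integer, and some weight $r$ is positive. Hence $q\ge r(\mu-r)\ge\mu/6$.
\end{proof}

\subsection{Webs of genus two}

\begin{Theorem}\label{thm:57}
There are $57$ classes of consistent webs of genus two. Of these, $11$ have a del Pezzo core, $34$ are two-sided and $12$ are one-sided.
\end{Theorem}

\begin{proof}
We solve \eqref{eq:adj} with $q=2$.

\emph{Del Pezzo cores.} If $\mu$ is not an integer, then $K_Z^2\ge8$, $\mu>1$ and $\mu-r_j\ge\frac13$. This gives $q>\frac83$. So $\mu$ is an integer. There are at least two positive weights, and each contributes at least $\mu-1$ to $q$. Hence $\mu=2$ and $K_Z^2=1$, with exactly two weights, both equal to $1$.

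A unique component $D_1$ of $D_Z$ has $D_Z\cdot D_1=1$, and the others have degree zero. An interior blowup on $D_1$ gives a pair whose boundary is orthogonal to all its components. There are ten deformation classes of such pairs, and exactly one has irreducible boundary \cite[Theorems~9.15 and~9.16]{Friedman}.

No class of square $-2$ is a multiple of $D$. So by surjectivity of the period map \cite{GHKmoduli}, each of the ten classes has a generic member with $\mathcal O_D(D)$ trivial. This is an elliptic surface whose interior $(-1)$-curves are its sections, and translations permute the sections transitively. It follows that there are exactly ten cores. For each of them, we may blow up two interior points of $D_1$. A corner blowup is possible only if $D_Z$ is irreducible, and it must be followed by an interior blowup on the exceptional curve. This gives $11$ classes.

\emph{Ruled cores.} If $\mu$ is not an integer, then $Z$ has no vertical $(-1)$-curve, so $\sum r_j=8\mu+2c$. This forces $\mu>1$, and then $q\ge\frac12\sum r_j>2$. So $\mu$ is an integer, and then so is $c$. Hence $\mu=c=1$, there are no positive weights, and $L=F-K_Y$ on the reduced triple.

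Up to shears, the sides of height two are
\[
\{(0,2)\},\qquad\{(1,2)\},\qquad\{(0,1),(j,1)\}\quad(j\ge0).
\]
The values of $d=Q(S)-\sum m^2$ are $-4$, $-1$ and $j-2$. After boundary $(-1)$-curves are contracted, the corresponding fibre is smooth in the first case. In the second case it is a chain of three boundary $(-2)$-curves with one interior $(-1)$-curve. In the third it is a chain of $j+1$ boundary $(-2)$-curves with two interior $(-1)$-curves. So the types of the sides are invariants of the reduced triple.

Let $n\ge0$ be the number of horizontal legs. The condition $q=2$ reads $d_1+d_2+n=2$ in the two-sided case, and $d_1+n=6$ in the one-sided case. Every solution occurs. In the two-sided case, the first coordinates of a side sum to $d$ modulo $2$, so the web can be closed up by a shear. In the one-sided case, we perform the indicated blowups on $Z_0$ and put $L=F-K_Y$. In both cases $L+K_Y$ vanishes on all vertical curves, so $L=F+D$ and the triple is reduced.

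Order the types of sides so that $d=-4,-2,-1,-1,0,1,2,\dots$. Counting unordered pairs with $d_1+d_2\le2$ by their first member gives $11+8+6+5+3+1=34$ two-sided classes.

There are $11$ types with $d_1\le6$. For each, the one-sided triple is determined up to deformation by the choice of $Z_0\in\{\FF_0,\FF_1\}$. If $n\ge1$, the two choices agree, since we may contract the other component of one singular fibre. If $n=0$, then $j=8$. The two ends of the chain then give surfaces $Z_0$ related by eight elementary transformations, so $Z_0$ is an invariant. This gives $12$ classes.
\end{proof}

\section{An isoperimetric inequality for webs}

In this section, we bound the affine perimeter of a consistent real web in terms of $q$. Let $H$ be continuous, positively homogeneous and positive away from the origin. Put
\[
J(H)=\int_0^{2\pi}H^{-2}\,d\vartheta=2\operatorname{area}\{H\le1\},\qquad
\mathcal A(\nu)=\inf_H J(H)\,\nu(H)^2 .
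\]
This is the cube of the affine perimeter, in Lutwak's formulation \cite{Lutwak}. It is increasing in $\nu$. It is invariant under mutations, since these act by area-preserving homeomorphisms. The classical affine isoperimetric inequality gives $\mathcal A(\nu)\le4\pi^2V$.

\begin{Theorem}\label{thm:iso}
Every consistent real web with $q>0$ satisfies $\mathcal A(\nu)\le4\pi^2q$.
\end{Theorem}

We use two classical facts about a plane convex body with centroid at the origin \cite{Schneider}. First, the product of its area with that of its polar is at most $\pi^2$. Second, each supporting line is at distance at least one third of the corresponding width from the origin.

\begin{Lemma}\label{lem:twolegs}
Theorem~$\ref{thm:iso}$ holds if the $u_i$ are linearly independent.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, we may mutate until $\sum m_i^2$ is minimal. Then $h_i\ge2m_i$ for each $i$. Put $y=\sum m_i^2/V$ and place the origin at the centroid of $P$. We have $J(H_P)\le4\pi^2/V$ and $H_P(u_i)\ge\frac23m_i$. Therefore
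\[
\mathcal A(\nu)\le\frac{4\pi^2}{V}\Bigl(V-\sum m_iH_P(u_i)\Bigr)^2\le4\pi^2V\bigl(1-\tfrac23y\bigr)^2 .
\]
If $y\le\frac34$, this is at most $4\pi^2V(1-y)=4\pi^2q$, and we are done.

We have $V\ge m_ih_i\ge2m_i^2$, which settles the case of at most one leg. Suppose there are two legs, with $m_1\ge m_2$ and $k=|u_1\wedge u_2|$.

If $k\ge3$, then $h_1\ge3m_2$. So $V\ge\max(2m_1^2,3m_1m_2)$, which gives $y\le\frac{13}{18}<\frac34$.

If $k=1$, take $u_1$, $u_2$ as coordinate directions. Then $P$ is inscribed in an $h_2\times h_1$ rectangle, and shares segments of lengths $m_1$, $m_2$ with two adjacent sides. Consider the convex hull of these segments and of one point of $P$ on each of the other two sides. Its area is affine in each of the four positions, so it is smallest when each position is at an end of its side. This gives
\[
V\ge m_1h_1+m_2h_2-m_1m_2\ge\tfrac32(m_1^2+m_2^2),
\]
and $y\le\frac23$.

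There remains the case $k=2$ and $y>\frac34$, that is, $m_1^2+m_2^2>3q$. From $V\ge2m_1^2$ we get $m_1^2-m_2^2\le q$. Hence $m_2^2>q$ and $m_1^2<2m_2^2$. Use the coordinates of Section~\ref{sec:kronecker}, with the origin where the lines of the two legs meet. Let $z$ be the largest second coordinate of a point of $P$. Then $h=L\cdot F=2z-m_1-m_2$. The two triangles joining such a point to the legs show that $V\ge2m_2z$. So
\[
m_2h\le q+m_1(m_1-m_2)\le q\Bigl(1+\frac{m_1}{m_1+m_2}\Bigr)<1.6\,q .
\]
Thus $h^2<3q$, and $Q<4q$ by Lemma~\ref{lem:kronecker}.

Let $R$ be the body, symmetric about the origin, whose edge measure is the sum of $\psi_*\nu$ and its reflection in the origin. Its area is $Q>0$. The function $H=H_R\circ\psi$ is continuous, because $H_R$ is even. It satisfies $\nu(H)=Q$ and $J(H)=\frac12J(H_R)\le\pi^2/Q$. We conclude that $\mathcal A(\nu)\le\pi^2Q<4\pi^2q$.
\end{proof}

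To remove legs, we need to keep $q$ away from zero.

\begin{Lemma}\label{lem:gap}
Suppose that a consistent real web has $q>0$. Suppose also that $\nu$ dominates the sum of the measures $\varepsilon v_1$, $\varepsilon v_2$, $\varepsilon v_3$, for three distinct primitive vectors $v_k$. Then $q\ge\varepsilon^2$.
\end{Lemma}

\begin{proof}
Take a fan containing the $v_k$. Then $L_Y$ is nef and has degree at least $\varepsilon$ on three components of $D$. It suffices to show that any such class $L$ has $L^2\ge\varepsilon^2$. By approximation we may assume that $L$ is rational and ample, and apply Lemma~\ref{lem:core}.

For a del Pezzo core, $3\varepsilon\le L\cdot D\le9\mu$. For a ruled core, one of the three components is vertical, so $\varepsilon\le L\cdot F=2\mu$. In both cases $\mu\ge\varepsilon/3$. Since $L\cdot(L+\mu K_Y)\ge0$, we get $L^2\ge\mu\,L\cdot D\ge\varepsilon^2$.
\end{proof}

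\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Add to $\nu$ the three edges of the standard lattice triangle, scaled by $\varepsilon$. This adds a nef class to $L$, so it preserves consistency. It does not decrease $\mathcal A(\nu)$, and it changes $q$ by $O(\varepsilon)$. So we may assume the hypothesis of Lemma~\ref{lem:gap}, which is stable under mutations. We argue by induction on the number of legs.

By Lemma~\ref{lem:twolegs}, we may suppose that there is a nontrivial relation $\sum a_iu_i=0$. It defines a nonzero class $a$, with $a\cdot E_i=a_i$ and degree zero on every component of $D$. Replacing $m_i$ by $m_i+ta_i$ replaces $L$ by $L+ta$, and $q$ by
\[
q(t)=q+2t\,L\cdot a+t^2a^2 .
\]
Choose the sign of $a$ so that $L\cdot a\le0$. By the Hodge index theorem, $(L\cdot a)^2\ge qa^2$, and $a^2<0$ if $L\cdot a=0$. Hence $q(t)$ decreases to zero on a bounded interval $[0,t_1]$.

The values of $t$ in this interval which give a consistent real web form a closed interval $[0,t_0]$. Lemma~\ref{lem:gap} shows that $t_0<t_1$. By Lemma~\ref{lem:finite}, only finitely many curves can obstruct consistency near $t_0$. So some interior $(-1)$-curve $E$ has $(L+t_0a)\cdot E=0$.

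Mutate until $E$ is a leg, and delete it. We obtain a consistent real web with fewer legs. It has the same value of $\mathcal A$, and $0<q(t_0)\le q$. This completes the induction.
\end{proof}

\section{The number of webs}

In this section, we prove the asymptotic formula of Theorem~\ref{thm:main}. We first study the constant $\kappa$ and the generating function of sides.

\subsection{Counting sides}

\begin{Lemma}\label{lem:kappa}
The supremum in \eqref{eq:Phi} is attained, and
\[
\lim_{\tau\to0}\Phi(\tau)=0,\qquad\limsup_{\tau\to\infty}\Phi(\tau)\le2\pi\sqrt{\zeta(3)}<\kappa .
\]
\end{Lemma}

\begin{proof}
We have $\log M(e^{-t})=\sum_{n\ge1}\bigl(4n\sinh^2(nt/2)\bigr)^{-1}$. This lies between its first term and $\zeta(3)$ times its first term. So
\[
2\arcsinh\frac1{2\sqrt x}\le\lambda(x)\le2\arcsinh\frac{\sqrt{\zeta(3)}}{2\sqrt x}.
\]
The function $k(x)=\sqrt x\,\bigl(2\lambda(x)-\log(1-e^{-x})\bigr)$ is therefore bounded. It tends to $0$ at $0$, and has upper limit at most $2\sqrt{\zeta(3)}$ at infinity. Since $\Phi(\tau)=\int_0^1k(\tau s(1-s))\,ds/\sqrt{s(1-s)}$, dominated convergence gives continuity and the two limits.

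It remains to find a value above $2\pi\sqrt{\zeta(3)}<6.9$. Put $x=4s(1-s)$. Differentiation in $\alpha$ shows that
\[
\int_0^1\arcsinh\frac{\alpha}{\sqrt x}\,ds=\alpha\arctan\frac1\alpha+\frac12\log(1+\alpha^2).
\]
So $\int_0^1\lambda(x)\,ds\ge\arctan2+\log\frac54>1.33$. Also $-\log(1-e^{-x})\ge-\log x+\frac x2-\frac{x^2}{24}$, and the right side has integral $2-\log4+\frac13-\frac1{45}>0.92$. Hence $\Phi(4)>7.1$.
\end{proof}

For $h\ge2$ and $0<\beta\le\frac12$, put $Z_h(\beta)=\sum_Se^{-\beta Q(S)}$, summed over the sides of height $h$ up to shears. Note that $Z_h\ge1$.

\begin{Lemma}\label{lem:sides}
\begin{enumerate}
\item For every $\delta>0$ there is $C_\delta$ such that
\[
\log Z_h(\beta)\le\int_0^h\lambda\Bigl(\frac{\beta s(h-s)}{1+\delta}\Bigr)ds+\beta h^2+C_\delta\bigl(h^{2/3}+\log^2(h/\beta)\bigr).
\]
\item If $h\to\infty$ and $\beta h^2\to\tau\in(0,\infty)$, then
\[
\liminf h^{-1}\log Z_h(\beta)\ge\int_0^1\lambda(\tau s(1-s))\,ds .
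\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For $k\in\ZZ$, the $k$th \emph{block} of a side consists of its vectors with $k\le a/b<k+1$. Exactly $b$ vectors of height $b$ satisfy this inequality. So the generating function of blocks by height is $M(z)$. As $\log M(e^{-t})\le\zeta(3)t^{-2}$, there are at most $\exp(Cn^{2/3})$ blocks of height $n$.

Up to shears, a side is a finite sequence of blocks whose first and last terms are nonempty. Let $s_k$ be the total height of the blocks up to the $k$th, and call $[s_{k-1},s_k]$ the range of the $k$th block. Rounding all slopes down shows that $Q(S)$ differs from $Q'(S)=\sum_ks_k(h-s_k)$ by at most $h^2$. We may therefore work with $Q'$.

(1) Let $\eta=\sqrt{1+\delta}$. Cut $[1,h-1]$ at $h/2$, at the powers $\eta^j\le h/2$, and at the points $h-\eta^j$ for the same $j$. This gives $O_\delta(\log h)$ closed intervals $I$. On each of them, $\beta s(h-s)$ is at most $\eta$ times its minimum $x_I$, and $x_I\ge\beta$.

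Call a block \emph{short} if its range lies in some $I$, and assign it to the first such $I$. Call the other blocks \emph{long}. Two long blocks with range in $[0,h/2]$ cannot have their right endpoints in the same $I$. The symmetric statement holds for $[h/2,h]$, and at most one block crosses $h/2$. So there are $O_\delta(\log h)$ long blocks. By summing a geometric series, their heights $n$ satisfy $\sum n^{2/3}=O_\delta(h^{2/3})$. Their ranges and contents can thus be chosen in $\exp O_\delta(h^{2/3})$ ways.

The short blocks assigned to $I$ have total height at most $|I|$, and each has weight at most $e^{-x_I}$. With $t=\lambda(x_I/\eta)$, they contribute a factor of at most
\[
e^{t|I|}\sum_{k\ge0}\bigl(e^{-x_I}M(e^{-t})\bigr)^k=\frac{e^{t|I|}}{1-e^{-(1-1/\eta)x_I}}\le\frac{C_\delta}{\beta}\,e^{t|I|}.
\]
For $s\in I$ we have $t\le\lambda\bigl(\beta s(h-s)/(1+\delta)\bigr)$. Taking the product over $I$ proves (1).

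(2) Fix $x>0$ and give every block the weight $e^{-x}$. Sequences of blocks with nonempty first and last terms have generating function $(1-e^{-x})f/(1-f)$, where $f=(M-1)/(e^x-1)$. The series $f$ has positive coefficients, and $f(e^{-\lambda(x)})=1$. By the renewal theorem, the sequences of total height $n$ have total weight $e^{n\lambda(x)+O(1)}$.

Now cut $[0,h]$ at integers into a fixed number of nearly equal intervals. On each, take a constant $x$ slightly larger than the limit of the maximum of $\beta s(h-s)$, and concatenate such sequences. This gives a lower Riemann sum for the integral in (2). Refining the subdivision proves the claim.
\end{proof}

A \emph{datum} of height $h$ consists of two sides up to shears and a multiset of integers $1\le m\le h-1$. An integer $m$ stands for the leg $(e,m)$ if $m\le h/2$, and for $(-e,h-m)$ otherwise. With $x$ as in Proposition~\ref{prop:ruled}, the sum of $e^{-\beta x}$ over all data is
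\[
\Xi_h(\beta)=Z_h(\beta)^2\prod_{m=1}^{h-1}\bigl(1-e^{-\beta m(h-m)}\bigr)^{-1}.
\]
The function $-\log(1-e^{-\beta s(h-s)})$ is symmetric about $h/2$ and decreasing on $(0,h/2]$. So the logarithm of the product is at most its integral over $[0,h]$. With $\beta'=\beta/(1+\delta)$, Lemma~\ref{lem:sides} gives
\begin{equation}\label{eq:upper}
\log\Xi_h(\beta)\le\frac{\Phi(\beta'h^2)}{\sqrt{\beta'}}+2\beta h^2+2C_\delta\bigl(h^{2/3}+\log^2(h/\beta)\bigr).
\end{equation}
If $\beta\to0$ and $\beta h^2\to\tau\in(0,\infty)$, it also gives
\begin{equation}\label{eq:lower}
\log\Xi_h(\beta)\ge\frac{\Phi(\tau)-o(1)}{\sqrt\beta}.
\end{equation}

\subsection{The upper bound}

Put $\gamma=3(\kappa^2/2)^{1/3}$. We fix a small $\varepsilon>0$ and treat three ranges of $\mu$ separately.

\begin{Lemma}\label{lem:small}
For every $\delta>0$, the logarithm of the number of classes of genus $g$ with $\mu\le\varepsilon\sqrt g$ is at most $\bigl(\gamma\sqrt{1+\delta}+O_\delta(\varepsilon^{2/3})+o(1)\bigr)g^{1/3}$.
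\end{Lemma}

\begin{proof}
A del Pezzo core has $q\le9\mu^2$, so these classes have ruled cores. By \eqref{eq:adj} we cannot have $h=1$, since there would be neither positive weights nor singular fibres in $Z$. By Proposition~\ref{prop:ruled}, the number of classes with a given $h\le2\varepsilon\sqrt g$ is at most $3e^{\beta(2g+2h^2)}\Xi_h(\beta)$. Take $\beta=(\kappa/4g)^{2/3}$, so that $2\beta g+\kappa/\sqrt\beta=\gamma g^{1/3}$. Now apply \eqref{eq:upper} and sum over $h$.
\end{proof}

\begin{Lemma}\label{lem:middle}
The logarithm of the number of classes of genus $g$ with $\varepsilon\sqrt g\le\mu\le\sqrt g/\varepsilon$ is at most $\bigl(3(2\pi^2\zeta(3))^{1/3}+o(1)\bigr)g^{1/3}$.
\end{Lemma}

\begin{proof}
By Corollary~\ref{cor:size}, each class contains a web of perimeter at most $R\sqrt g$, where $R$ depends only on $\varepsilon$. Fix $\delta>0$, and call a leg \emph{large} if $m\ge\delta\sqrt g$. The number and directions of the large legs are bounded independently of $g$. So they can be chosen in $g^{O(1)}$ ways.

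Move the remaining legs into the measure $\nu$, and rescale by $g^{-1/2}$. We obtain a consistent real web of perimeter at most $R$, with $1\le q\le2+\delta R$. For each list of directions, these conditions define a weakly compact set of real webs.

By Theorem~\ref{thm:iso}, each point of this set admits a function $H$ with
\[
J(H)\,\nu(H)^2<8\pi^2(1+\delta R).
\]
This is an open condition, so finitely many functions $H$ suffice. For one such $H$, the legs that are not large form a multiset of nonzero lattice vectors with $\sum H(w)\le T$, where $J(H)T^2=8\pi^2(1+\delta R)g$. As $t\to0$, the number of these multisets is at most
\[
e^{tT}\prod_{w\ne0}\bigl(1-e^{-tH(w)}\bigr)^{-1}=\exp\Bigl(tT+(1+o(1))\frac{\zeta(3)J(H)}{t^2}\Bigr).
\]
The best choice of $t$ gives the exponent $(3+o(1))\bigl(\zeta(3)J(H)T^2/4\bigr)^{1/3}$. Letting $\delta\to0$ proves the claim.
\end{proof}

\begin{Lemma}\label{lem:large}
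The logarithm of the number of classes of genus $g$ with $\mu\ge\sqrt g/\varepsilon$ is $O\bigl(\varepsilon^{2/3}g^{1/3}+\log g\bigr)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:adj} we have $2c\le q/\mu<\mu$. Hence $K_Z^2\ge0$ and $\sum r_j\le10\mu$. If a ruled core is contracted along its ruling to $\FF_n$, then nefness gives $c\ge\mu(n-2)$, so $n\le2$.

Let $Z'\to Z$ be the blowup of the points of weight greater than $\mu/2$. There are at most $20$ of them. So $Z'$ is obtained from $\PP^2$ or from $\FF_n$, $n\le2$, by boundedly many blowups, and it lies in one of finitely many families of pairs. The pushforward $L'$ of $L$ is determined by $\mu$, $c$ and these weights. This leaves $g^{O(1)}$ possibilities for $(Z',D',L')$.

Each remaining interior blowup takes place on a boundary divisor, which is given by a primitive vector $(a,b)\in\ZZ_{\ge0}^2$ at one of the nodes of $D'$. Let $m$ be its weight. These data determine the triple up to deformation, since the corner weights are fixed by the vanishing of $L$ on the components of $D$. Intersecting $L$ with the pullback of $D'$, and using \eqref{eq:adj}, we find
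\[
\sum m(a+b)=L'\cdot D'=\sum_{r_j\le\mu/2}r_j\le\frac{2q}\mu\le4\varepsilon\sqrt g .
\]
The number of such multisets of vectors $m(a,b)$ is at most $\exp(4t\varepsilon\sqrt g+Ct^{-2})$ for $0<t\le1$. Take $t=(\varepsilon\sqrt g)^{-1/3}$.
\end{proof}

\subsection{The lower bound}

\begin{Proposition}\label{prop:lower}
We have $\log N(g)\ge(\gamma-o(1))g^{1/3}$.
\end{Proposition}

\begin{proof}
Choose $\tau$ with $\Phi(\tau)=\kappa$, and fix $\varepsilon>0$. Put
\[
x_0=\frac{2g}{1+2\varepsilon},\qquad\beta=\Bigl(\frac{\kappa}{2x_0}\Bigr)^{2/3},\qquad h=\Bigl\lfloor\sqrt{\tau/\beta}\Bigr\rfloor .
\]
Then $h$ has order $g^{1/3}$, and $\beta x_0=\kappa/(2\sqrt\beta)$.

Apply \eqref{eq:upper} at $(1-\eta)\beta$. The data with $x>(1+\varepsilon)x_0$ contribute to $\Xi_h(\beta)$ at most
\[
\exp\Bigl(\frac\kappa{\sqrt\beta}\Bigl((1-\eta)^{-1/2}-\frac{\eta(1+\varepsilon)}2+o(1)\Bigr)\Bigr).
\]
For small $\eta>0$, this is negligible compared with \eqref{eq:lower}. In the same way, using $(1+\eta)\beta$, the data with $x<(1-\varepsilon)x_0$ are negligible. So the number of data with $x\le(1+\varepsilon)x_0$ is at least
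\[
\tfrac12e^{\beta(1-\varepsilon)x_0}\,\Xi_h(\beta)\ge\exp\bigl((\gamma-O(\varepsilon)-o(1))g^{1/3}\bigr).
\]

We turn each such datum into a two-sided web of genus exactly $g$. First close it up, by shearing one side and adding fewer than $h$ legs $(e,1)$. Next add $2h$ pairs of legs $(\pm e,1)$. At this point $q\le x+O(h^2)<2g-2$. Each further pair raises the genus by $h-1$, and we add pairs until the genus is first at least $g$.

Merging $k$ legs $(e,1)$ into one leg $(e,k)$ lowers the genus by $\binom k2$. By Gauss's theorem on sums of three triangular numbers, three mergers with $k=O(\sqrt h)$ bring the genus to $g$. The original datum can be recovered from the new one in at most $g^{O(1)}$ ways.

The resulting web is consistent. Indeed, both horizontal edges of $P$ have length at least $2h$. So we may translate $P$ to lie in the strip $|b|\le h/2$ and to contain $[-h,h]\times\{0\}$. Then $H_P(u_i)\ge m_i$ for every leg, and
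\[
L=\sum H_P(\rho)D_\rho+\sum\bigl(H_P(u_i)-m_i\bigr)E_i
\]
is effective and nonnegative on its components. Hence $L$ is nef.

Finally, suppose that two of these webs are equivalent. By Theorem~\ref{thm:normal}, they come from toric models of a single triple. They define rulings $F$, $F'$ of it with $L\cdot F=L\cdot F'=h$. If $F\ne F'$, the Hodge index theorem gives $4h^2\ge q\,(F+F')^2\ge2q$, which is false for large $g$. So $F=F'$.

The sides are read off from the two fibres which contain boundary components. The multiset of integers is read off from the other singular fibres. The only ambiguity is the ordering of these two fibres and of the two boundary sections. So each class arises from at most four of the new data. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

We can now finish the enumeration.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Finiteness is Corollary~\ref{cor:size}, and $N(2)=57$ is Theorem~\ref{thm:57}. The constant in Lemma~\ref{lem:middle} is less than $\gamma$, because $\kappa^2>4\pi^2\zeta(3)$ by Lemma~\ref{lem:kappa}. Combine Lemmas~\ref{lem:small}, \ref{lem:middle} and~\ref{lem:large}, and let first $\varepsilon$ and then $\delta$ tend to zero. This gives $\limsup g^{-1/3}\log N(g)\le\gamma$. Proposition~\ref{prop:lower} gives the opposite inequality.
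\end{proof}

\begin{Corollary}\label{cor:thin}
There is a constant $C$ with the following property. The proportion of classes of genus $g$ which contain a web of lattice width at most $Cg^{1/3}$ tends to $1$ as $g\to\infty$.
\end{Corollary}

\begin{proof}
By Lemma~\ref{lem:kappa}, there is $T$ with $\sup_{\tau\ge T}\Phi(\tau)<\kappa$. For one-sided webs, $2\lambda$ is replaced by $\lambda$ in \eqref{eq:Phi}. The resulting function is continuous and strictly smaller than $\Phi$, so by the same lemma its supremum is less than $\kappa$. Take $\delta$ and then $\varepsilon$ small. The proof of Lemma~\ref{lem:small} gives an exponent less than $\gamma$ for the one-sided classes, and for the two-sided classes with $\beta'h^2\ge T$. Lemmas~\ref{lem:middle} and~\ref{lem:large} do the same for $\mu\ge\varepsilon\sqrt g$. All remaining classes are two-sided with $h=O(g^{1/3})$.
\end{proof}

\end{document}
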